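\documentclass{amsart}
\usepackage{a4wide,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[The failure of the Wiener criterion]{The failure of the Wiener criterion for quasilinear and fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension $n\ge3$ the Wiener criterion fails for some uniformly elliptic equations $F(Du,D^2u)=0$. The examples include quasilinear equations with real analytic coefficients arbitrarily close to the identity, and they are stable under perturbation. A boundary point can be regular although the Wiener integral converges, and no other series over dyadic annuli characterizes regularity. In the plane, the criterion holds for every homogeneous operator. The counterexamples rest on explicit barriers and the comparison principle.
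\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet problem
\begin{align*}
\left\{\begin{array}{ll}\mathcal{M}[u]=0&\text{in }\Omega,\\ u=f&\text{on }\partial\Omega,\end{array}\right.
\end{align*}
where $\mathcal M$ is elliptic, $\Omega\subset\R^n$ is bounded and open, and $f$ is continuous. Perron's method produces two candidates $\underline H_f\le\overline H_f$ for its solution. A point $x_0\in\partial\Omega$ is \textit{regular} if both tend to $f(x_0)$ at $x_0$, for every $f$. For $\mathcal M=\Delta$, Wiener \cite{Wie24} showed that regularity is equivalent to the divergence of a series. Its $j$th term is the normalized capacity of the part of $\Omega^c$ at distance about $2^{-j}$ from $x_0$. Thus the different scales can be measured separately and their contributions added.

In divergence form this principle has proved very robust. It holds for linear operators with measurable coefficients \cite{LSW63}. For equations of $p$-Laplace type, sufficiency is due to Maz'ya \cite{Maz70} and Gariepy and Ziemer \cite{GZ77}. Necessity was proved by Lindqvist and Martio \cite{LM85} for $p>n-1$, and by Kilpel\"ainen and Mal\'y \cite{KM94} for all $p>1$. See \cite{KLL22} and \cite{AP26} for nonlocal and parabolic versions.

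In non-divergence form the regular points depend on the operator, as Miller \cite{Mil70} showed. Still, a Wiener test adapted to the operator exists for linear equations with continuous coefficients \cite{Bau85} (see also \cite{DKK24}) and for $k$-Hessian equations \cite{Lab02}. The work closest to ours is that of Lee and Lee \cite{LL23} on homogeneous uniformly elliptic operators $F(D^2u)$. They defined a non-variational capacity and proved that the Wiener condition is sufficient. Following \cite{LM85}, they also proved a necessary condition when $F$ is concave with scaling exponent less than one.

These two lines of work meet in the equation
\begin{align}\label{eq}
F(Du,D^2u)=0.
\end{align}
It covers the operators of \cite{LL23}, the $p$-Laplacian divided by $|Du|^{p-2}$, and the classical quasilinear equations $a_{ij}(Du)D_{ij}u=0$. It is natural to expect one Wiener criterion for the whole class. The goal of this paper is to show that there is none when $n\ge3$.

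We consider $F:(\R^n\setminus\{0\})\times\mathcal S^n\to\R$ with the following properties. Here $\|M\|$ is the operator norm, $\mathcal P^+_{\lambda,\Lambda}(M)=\Lambda\tr M^+-\lambda\tr M^-$, and $\mathcal P^-_{\lambda,\Lambda}(M)=-\mathcal P^+_{\lambda,\Lambda}(-M)$.
\begin{enumerate}[(F1)]
\item $F(p,0)=0$ and $\mathcal P^-_{\lambda,\Lambda}(M-N)\le F(p,M)-F(p,N)\le\mathcal P^+_{\lambda,\Lambda}(M-N)$, where $0<\lambda\le\Lambda$.
\item $|F(p,M)-F(q,M)|\le C\,|p-q|\,\|M\|/\min\{|p|,|q|\}$ for some constant $C$.
\end{enumerate}
We call $F$ \textit{homogeneous} if $F(sp,tM)=tF(p,M)$ for $s,t>0$. The \textit{dual operator} is $\widetilde F(p,M):=-F(-p,-M)$. We take $x_0=0$ and write $B_r=B_r(0)$. As in \cite{LL23}, for compact $K\subset\overline{B_r}$ we set
\begin{align*}
\capa_F(K,B_{2r}):=\inf\{v(\tfrac32re_1): v\ge0\text{ is a supersolution of \eqref{eq} in }B_{2r},\ v\ge1\text{ on }K\},
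\end{align*}
and $\varphi_F(r):=\capa_F(\overline{B_r}\setminus\Omega,B_{2r})$.

Our examples are built on the matrix
\begin{align}\label{A}
A(p):=I+\varepsilon\,\frac{|w|^2(I-\nu\otimes\nu)-(n-1)\,w\otimes w}{|w|^2+\eta^2},\qquad \nu=\frac p{|p|},\quad w=e_n-\nu_n\nu .
\end{align}
It is even, homogeneous of degree zero and real analytic for $p\ne0$, and $\|A-I\|\le(n-2)\varepsilon$ for $n\ge3$. Given $\delta>0$ and $\mu\ge0$, let $\mathcal F_\mu$ be the class of operators that satisfy (F1) with $\Lambda\le\frac43\lambda$, (F2), and
\begin{align*}
|F(p,M)-\tr(A(p)M)|\le\delta\|M\|\quad\text{whenever }|p|>\mu .
\end{align*}

\begin{theorem}[The failure of the Wiener criterion]\label{main1}
Let $n\ge3$ and $0<\varepsilon\le1/(10n)$. There exist $\eta,\delta>0$ with the following property. For each $\mu\ge0$ there is a bounded open set $\Omega$ such that, for every $F\in\mathcal F_\mu$, the origin is a regular boundary point and yet
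\begin{align*}
\int_0^1\big(\varphi_F(r)+\varphi_{\widetilde F}(r)\big)^\gamma\,\frac{\mathrm dr}r<\infty\quad\text{for every }\gamma>0.
\end{align*}
If $\mu=0$ and $\omega:(0,\infty)\to(0,\infty)$ is any nondecreasing function, one can arrange in addition that $\varphi_F,\varphi_{\widetilde F}\le\omega$ on $(0,1)$.
\end{theorem}

One might suspect that the capacity is merely the wrong one. Our second theorem excludes every possible replacement on annuli.

\begin{theorem}[The non-existence of a Wiener test]\label{main2}
Let $n,\varepsilon,\eta,\delta$ be as above, $F\in\mathcal F_\mu$, and let $S\subset\R^n\setminus\{0\}$ be compact and nonempty. There are bounded open sets $\Omega_1,\Omega_2$ such that
\begin{enumerate}[(i)]
\item the origin is an irregular boundary point of $\Omega_1$ and of $\Omega_2$;
\item it is a regular boundary point of $\Omega_1\cap\Omega_2$;
\item for each $r>0$, the set $rS\setminus(\Omega_1\cap\Omega_2)$ equals $rS\setminus\Omega_1$ or $rS\setminus\Omega_2$.
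\end{enumerate}
Consequently, there are no set functions $c_j$ with values in $[0,\infty)$ such that, for all bounded open $\Omega$ with $0\in\partial\Omega$,
\begin{align}\label{test}
0\text{ is regular}\iff\sum_{j=1}^\infty c_j\big(2^{-j}S\setminus\Omega\big)=\infty .
\end{align}
\end{theorem}

The $c_j$ may depend on $F$ and need not be monotone. Wiener's series and Bauman's series have the form \eqref{test}, with $S$ an annulus. By (i) and (ii), the union of two thin sets need not be thin.

The class $\mathcal F_0$ contains the homogeneous quasilinear operator $\tr(A(p)M)$, which is its own dual. Its singularity at $p=0$ is not the cause of the failure. Write $p=(p',p_n)$ and $Q(p)=|p|^2(|p'|^2+\eta^2|p|^2)$. Then $Q\,(A-I)$ is a polynomial, so
\begin{align*}
(a_{ij}):=I+\frac{Q}{1+Q}\,(A-I)
\end{align*}
is real analytic on all of $\R^n$, with $|Da_{ij}(p)|\le C/(1+|p|)$. The operator $a_{ij}(p)M_{ij}$ belongs to $\mathcal F_\mu$ for large $\mu$. Hence the theorem of Kilpel\"ainen and Mal\'y has no analogue for $a_{ij}(Du)D_{ij}u=0$, even with analytic coefficients uniformly close to the identity.

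The restriction $n\ge3$ is sharp, as the arguments of \cite{LL23} and \cite{LM85} show once they are adapted to \eqref{eq}.

\begin{theorem}[Sufficiency, and the Wiener criterion in the plane]\label{main3}
Let $n\ge2$, let $F$ be homogeneous and satisfy \textup{(F1)} and \textup{(F2)}, and let $0\in\partial\Omega$. If
\begin{align}\label{wiener}
\int_0^1\varphi_F(r)\frac{\mathrm dr}r=\infty\quad\text{and}\quad\int_0^1\varphi_{\widetilde F}(r)\frac{\mathrm dr}r=\infty,
\end{align}
then the origin is regular. If $n=2$, the converse also holds.
\end{theorem}

The main step towards Theorems \ref{main1} and \ref{main2} is the construction of a compact set $\Sigma$ with two opposite properties. A supersolution of slope one can be made arbitrarily large on $\Sigma$ without being changed away from $\Sigma$. On the other hand, every linear function of slope one can be bent downwards by a definite amount and remain a subsolution off $\Sigma$, with a height bound independent of the first property. Heuristically, a lattice of copies of $\Sigma$ with spacing $\ell$ adds a term $\ell^{-1}|Du|$ to the equation. Such a term allows arbitrarily small supersolutions, so this ``cloud'' has almost no capacity. But it carries a value prescribed on one tiny ball across the whole cloud. A long thin cloud therefore couples two scales which are as far apart as we wish.

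The set $\Sigma$ comes from an iteration of bumps, in the spirit of the examples for the $W^{2,\varepsilon}$ estimate in \cite{ASS12,Moo19}. The additional difficulty is that the coefficients must be one fixed function of the gradient. Lattices of small obstacles are familiar from homogenization \cite{CM82,CL08}. The dependence on the gradient is essential here, and our examples say nothing about operators $F(D^2u)$.

\medskip
\textbf{Outline.} Section 2 contains the comparison principle and two tests for boundary regularity. In Section 3 we construct $\Sigma$, and in Section 4 we assemble the cloud. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main3} in Section 6.

\section{Perron's method}

In this section $F$ satisfies (F1) and (F2).

\subsection{Supersolutions and the comparison principle}

\begin{definition}[Supersolution]
A lower semi-continuous function $v$ with values in $(-\infty,\infty]$ is a \textit{supersolution} if $F(D\phi(x),D^2\phi(x))\le0$ whenever $\phi\in C^2$ touches $v$ from below at $x$. If $D\phi(x)=0$, the left side means $\liminf_{p\to0}F(p,D^2\phi(x))$. A function $u$ is a \textit{subsolution} if $-u$ is a supersolution for $\widetilde F$, and a \textit{solution} if it is both.
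\end{definition}

These notions are local, and the minimum of two supersolutions is a supersolution. We often \textit{paste} across a shell. Suppose that $v_1$ is a supersolution in the shell and the region it encloses, and $v_2$ in the shell and outside it. Suppose that both are continuous near the closed shell, that $v_1<v_2$ on its inner boundary, and that $v_2<v_1$ on its outer boundary. Then the function equal to $v_1$ inside, to $\min\{v_1,v_2\}$ in the shell and to $v_2$ outside is a supersolution. Subsolutions are pasted with maxima.

By (F1), supersolutions satisfy $\mathcal P^-_{\lambda,\Lambda}(D^2v)\le0$ and subsolutions satisfy $\mathcal P^+_{\lambda,\Lambda}(D^2u)\ge0$. So they obey the strong minimum and maximum principles, and solutions obey the Harnack inequality and the interior H\"older estimate \cite[Chapter 4]{CC95}. The next proof follows Barles and Busca \cite{BB01}.

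\begin{lemma}[Comparison principle]\label{cp}
Let $D$ be bounded and open, $u$ a subsolution bounded above, and $v$ a supersolution bounded below. If $\limsup u\le\liminf v$ at every point of $\partial D$, then $u\le v$ in $D$.
\end{lemma}

\begin{proof}
Suppose not. We truncate, take sup- and inf-convolutions, and shrink $D$. Then $u$ is semiconvex, $v$ is semiconcave, and for all small $h\in\R^n$ the maximum $m(h)$ of $u(\cdot+h)-v$ over $\overline D$ is attained only in $D$. At a maximum point both functions are differentiable, with the same gradient.

Suppose that for some $h$ this gradient is nonzero at every maximum point, and write $u$ for $u(\cdot+h)$. By semiconvexity, $|Du|,|Dv|\ge c>0$ almost everywhere in a neighborhood $O$ of the maximum points. Given $\gamma>0$, the function $u-v+\theta e^{\gamma x_1}$ has a maximum point $\hat x\in O$ if $\theta>0$ is small. Jensen's lemma and Alexandrov's theorem \cite[Appendix]{CIL92} give points tending to $\hat x$ where $u,v$ are twice differentiable and
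\begin{align*}
Du-Dv=-\theta\gamma e^{\gamma\hat x_1}e_1+o(1),\qquad D^2u-D^2v\le-\theta\gamma^2e^{\gamma\hat x_1}e_1\otimes e_1+o(1)I .
\end{align*}
At these points the Hessians are bounded in terms of the semiconvexity constants alone. Hence
\begin{align*}
0\le F(Du,D^2u)-F(Dv,D^2v)\le\theta\gamma e^{\gamma\hat x_1}(C-\lambda\gamma)+o(1),
\end{align*}
with $C$ independent of $\gamma$ and $\theta$. This is false for large $\gamma$.

So for every small $h$ the gradient vanishes at some maximum point. Semiconvexity gives $m(h')\ge m(h)-C|h'-h|^2$ for all small $h,h'$, and thus $m$ is constant. If $x$ is any maximum point of $u-v$, we get $u(x+h)\le u(x)$ and $v(x-h)\ge v(x)$ for small $h$. By the strong maximum principle, $u$ and $v$ are constant near $x$. The set of maximum points is then open, compact and nonempty, which is impossible.
\end{proof}

\subsection{Two tests for boundary regularity}

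The lower class $\mathcal L_f$ consists of the subsolutions $u$ in $\Omega$ that are bounded above and satisfy $\limsup_{y\to x}u(y)\le f(x)$ on $\partial\Omega$. We set $\underline H_f=\sup\mathcal L_f$ and $\overline H{}^F_f=-\underline H{}^{\widetilde F}_{-f}$. Lemma \ref{cp} gives $\underline H_f\le\overline H_f$. Hence $0\in\partial\Omega$ is regular if and only if
\begin{align}\label{half}
\liminf_{\Omega\ni x\to0}\underline H_f(x)\ge f(0)\quad\text{for all }f\in C(\partial\Omega)
\end{align}
holds for both $F$ and $\widetilde F$.

\begin{lemma}[A test for regularity]\label{reg}
Let $R_k\downarrow0$ and $\sum c_k=\infty$, with $c_k\ge0$. Suppose that $z_k\in C(\Omega)$ vanishes outside a compact subset of $B_{R_k}$, that $0\le z_k\le1$, and that $z_k\ge c_k$ in $\Omega\cap B_{R_{k+1}}$. Suppose also that, for each $t>0$, the function $tz_k$ is a subsolution in $\Omega$ for all large $k$. Then \eqref{half} holds.
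\end{lemma}

\begin{proof}
Fix $t>0$. Choose $k_0$ so that, for $k\ge k_0$, $tz_k$ is a subsolution and $f\ge f(0)-t$ on $\partial\Omega\cap B_{R_k}$. Start with the constant $m_{k_0}=\min f$, which lies in $\mathcal L_f$. Suppose that $u\in\mathcal L_f$ satisfies $u\ge m_k$ in $\Omega\cap B_{R_k}$, and that $m_k\le f(0)-2t$. Replace $u$ by $\max\{u,m_k+tz_k\}$ in $\Omega\cap B_{R_k}$. This does not change $u$ near $\partial B_{R_k}$, and the new function lies in $\mathcal L_f$. It is at least $m_{k+1}:=m_k+tc_k$ in $\Omega\cap B_{R_{k+1}}$. After finitely many steps $m_k>f(0)-2t$, and $t$ is arbitrary.
\end{proof}

The second test is the gluing argument of \cite{LM85}.

\begin{lemma}[A test for irregularity]\label{irr}
Let $D_k$, $k\ge1$, be bounded open neighborhoods of $0$ with $\overline{D_{k+1}}\subset D_k$. Let $v_k\ge0$ be a supersolution in $D_k$ with $v_k\ge1$ on $D_k\setminus\Omega$ and $v_k\le\epsilon_k<1$ on $\partial D_{k+1}$. If $u\le1$ is a subsolution in $\Omega\cap D_1$ with $\limsup u\le0$ on $\partial D_1$, then
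\begin{align*}
\partial D_{k+1}\subset\Omega\quad\text{and}\quad u\le\epsilon_1+\dots+\epsilon_k\ \text{ on }\partial D_{k+1}.
\end{align*}
\end{lemma}

\begin{proof}
The inclusion holds because $v_k<1$ on $\partial D_{k+1}$. By induction and Lemma \ref{cp}, $u\le\epsilon_1+\dots+\epsilon_{k-1}+v_k$ in $\Omega\cap D_k$.
\end{proof}

\section{Construction of barriers}

In Sections 3--5 we fix $n\ge3$ and $0<\varepsilon\le1/(10n)$. The number $\eta\le1/2$ is fixed in Lemma \ref{block}. The number $\delta\le1/(2n)$ will be required to lie below finitely many positive thresholds that depend only on $n$ and $\varepsilon$.

For $x=(x',x_n)$ with $x'\neq0$, write $\hat x=x/|x|$ and $\hat x'=(x'/|x'|,0)$. Let $\Pi(x)$ be the orthogonal projection onto $\{x,e_n\}^\perp$, which has rank $n-2$. For $p'\ne0$, \eqref{A} reads
\begin{align}\label{A2}
A(p)=I+\beta\big(\Pi(p)-(n-2)\,\hat w\otimes\hat w\big),\qquad\beta=\frac{\varepsilon|w|^2}{|w|^2+\eta^2},\qquad|w|=\frac{|p'|}{|p|}.
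\end{align}
Here $\hat w$ is a unit vector in $\operatorname{span}\{p,e_n\}$ orthogonal to $p$. In particular,
\begin{align}\label{A3}
\tr A(p)=n,\qquad A(p)p=p,\qquad \beta\ge\varepsilon/2\ \text{ if }\ |p'|\ge\eta|p| .
\end{align}

\subsection{Robust supersolutions}

The classes $\mathcal F_\mu$ increase with $\mu$ and are invariant under $F\mapsto\widetilde F$.

\begin{definition}[Robustness]
A function $v$ is a \textit{robust supersolution} if, for some $\mu_0>0$, it is a supersolution for every $F\in\mathcal F_{\mu_0}$. In that case $-v$ is a \textit{robust subsolution}.
\end{definition}

If $F\in\mathcal F_\mu$, then $t^{-1}L^2F(tp/L,tM/L^2)$ belongs to $\mathcal F_{\mu L/t}$. So, for $v$ as in the definition and $t,L>0$,
\begin{align}\label{scale}
t\,v(\cdot/L)\text{ is a supersolution for all }F\in\mathcal F_\mu\quad\text{if }\mu L\le\mu_0t .
\end{align}
Robustness is therefore preserved by dilations and positive multiples. It is also preserved by translations, addition of constants and finitely many pastings. Concave functions are robust. At a point where $v$ is twice differentiable, it is enough to check one of the following:
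\begin{enumerate}[(R1)]
\item $\mathcal P^+_{3,4}(D^2v)\le0$;
\item $|Dv|>\mu_0$, and $D^2v\le tM$ for some $t>0$ and some $M$ with $\tr(A(Dv)M)+\delta\|M\|\le0$.
\end{enumerate}
Nothing has to be checked where $v=\infty$. The same is true at a \textit{ridge point} $x$, where $v(x'+y',x_n)\le v(x)-c|y'|$ for small $y'$ and some $c>0$, since no $C^2$ function touches $v$ from below there.

\begin{lemma}[Elementary barriers]\label{elem}
Let $\alpha_\pm=n-2\pm n\delta$.
\begin{enumerate}[(i)]
\item In any punctured ball centered at $0$, $|x|^{-\alpha_-}$ is a robust supersolution and $|x|^{-\alpha_+}$ is a robust subsolution. Moreover, $|x|^{-1/2}$ satisfies \textup{(R1)}.
\item For each compact $J\subset[-4,4]$ there is a continuous robust supersolution $V_J:B_7\to[0,\infty]$ with $\{V_J=\infty\}=\{te_n:t\in J\}$.
\item Let $v\ge0$ be a robust supersolution in $B_7$ which is continuous and at most $\epsilon$ in $B_7\setminus B_{9/2}$. Then there is a robust supersolution $\bar v\ge0$ in $\R^n$ with $\bar v=v+42\epsilon$ in $B_5$ and $\bar v\le100\epsilon|x|^{-1/2}$ outside $B_5$.
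\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradient of $|x|^{-\alpha}$ is parallel to $x$, and its Hessian is a positive multiple of $M=(\alpha+2)\hat x\otimes\hat x-I$. By \eqref{A3}, $\tr(A(x)M)=\alpha+2-n$, and $\|M\|\le n$ for $\alpha=\alpha_\pm$. For $\alpha=1/2$ we have $\mathcal P^+_{3,4}(M)=6-3(n-1)\le0$.

(ii) Take a smooth $h\ge0$ on $\R$ whose zero set is $J$. For small $\theta>0$ let $T=|x'|+\theta h(x_n)$ and $V_J=\log(8/T)$. Points of the axis where $T>0$ are ridge points. Off the axis, $|DV_J|\ge1/8$, and since $T\ge|x'|$,
\begin{align*}
T^2D^2V_J=DT\otimes DT-TD^2T\le M:=\hat x'\otimes\hat x'-\Pi(x)+C\theta I .
\end{align*}
The vector $p=DV_J$ is parallel to $\hat x'+\theta h'e_n$. Hence $\Pi(p)=\Pi(x)$ and $\beta\ge\varepsilon/2$, and \eqref{A2} gives
\begin{align*}
\tr(A(p)M)\le1-(1+\beta)(n-2)+nC\theta\le-\varepsilon/4 .
\end{align*}
As $\|M\|\le2$, (R2) holds if $\delta\le\varepsilon/8$.

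(iii) Since $100/\sqrt5>43$ and $100/\sqrt6<42$, we can paste $v+42\epsilon$ and $100\epsilon|x|^{-1/2}$ across $B_6\setminus B_5$.
\end{proof}

\subsection{A self-similar supersolution}

Let $B^*=B_{1/4}(e_2/2)$. For $\vartheta\in(0,1/2]$ we use the concave model function
\begin{align*}
\phi_0(x)=x_n-\tfrac\vartheta2x_n^2 .
\end{align*}
The next lemma reproduces $\phi_0$ at a smaller scale on a family of balls whose total surface area is larger than that of $B_1$.

\begin{lemma}[The building block]\label{block}
There exist $\vartheta,\eta,s\in(0,1/2]$ and disjoint balls $B_s(a_1),\dots,B_s(a_N)\subset B^*$ with
\begin{align}\label{gain}
Ns^{n-1}\ge2,
\end{align}
such that for small $\delta$ there is a continuous robust supersolution $W\ge\phi_0$ in $B_1$ with these properties:
\begin{enumerate}[(i)]
\item $W=\phi_0$ outside a compact subset of $B^*$;
\item $W(x)=W(a_i)+s\,\phi_0((x-a_i)/s)$ in $B_s(a_i)$ for each $i$.
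\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: the bump.} Let $\kappa\in(0,1/2]$ be fixed in Step 2, and put
\begin{align*}
m=n-1+\kappa,\qquad \vartheta=\frac\kappa{1+26\cdot2^n},\qquad q(x)=-\tfrac12x_n^2,\qquad G(x)=|x|+\kappa|x'| .
\end{align*}
Take a smooth nonincreasing $g_0$ on $(0,\infty)$, equal to $t^{-m}$ on $(0,1/2]$, positive on $(0,1)$ and zero on $[1,\infty)$. For small $c,b>0$ let
\begin{align*}
g(t)=cb\,g_0(t/b),\qquad\Psi(t)=\int_t^\infty g,\qquad\psi=\Psi(G).
\end{align*}
Define $s$ by $g(4s)=13$. For small $b$ this gives
\begin{align}\label{s}
s=\tfrac14(c/13)^{1/m}\,b^{1+1/m}<b/8 .
\end{align}
Fix $a\in B_{1/8}(e_2/2)$. We claim that $u=x_n+\vartheta\big(q+\psi(\cdot-a)\big)$ is a robust supersolution in $B_1\cap\{G(\cdot-a)>2s\}$. In the rest of Steps 1 and 2, $x$ denotes the position relative to $a$.

Points with $x'=0$ and $G<b$ are ridge points. Where $G\ge b$, $u$ agrees with $\phi_0$ to second order. At the remaining points,
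\begin{align*}
D^2\psi=-g'(G)\,DG\otimes DG-g(G)\,D^2G,\qquad DG=\hat x+\kappa\hat x',\qquad D^2G=\frac{I-\hat x\otimes\hat x}{|x|}+\frac{\kappa\,\Pi(x)}{|x'|}.
\end{align*}
If $b/2\le G<b$, then $D^2(q+\psi)\le-e_n\otimes e_n+CcI$ with $C$ independent of $b$. We fix $c$ so small that (R1) holds there.

\textit{Step 2: the region $2s<G<b/2$.} Here $-g'=mg/G$. Put $\varsigma=|x'|/|x|$. Since $G\ge|x|$ and $D^2q\le0$,
\begin{align*}
\frac G{\vartheta g}\,D^2u\le M:=n\,\hat x\otimes\hat x-I-\min\{\kappa/\varsigma,1\}\,\Pi(x)+C_1\kappa I,\qquad C_1=C_1(n).
\end{align*}
Let $p=Du$. We have $|Dq|\le1$ and $|D\psi|\le2g(2s)\le26\cdot2^n$, so $|p-e_n|\le\kappa$. Also $(p',0)=-\vartheta g\,(\varsigma+\kappa)\hat x'$. Therefore $\Pi(p)=\Pi(x)$ and $|p'|\ge\vartheta\kappa cb$. We choose
\begin{align*}
\eta=\vartheta\kappa cb/2,
\end{align*}
so that $\beta\ge\varepsilon/2$ by \eqref{A3}. The unit vector $\hat w$ lies in $\operatorname{span}\{\hat x',e_n\}$, and $|\hat w\cdot e_n|=|\hat w\cdot(e_n-p)|\le\kappa$. Hence $(\hat w\cdot\hat x)^2\ge\varsigma^2-4\kappa$. By \eqref{A2} and \eqref{A3},
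\begin{align*}
\tr\big(A(p)(n\,\hat x\otimes\hat x-I)\big)=-n(n-2)\beta\,(\hat w\cdot\hat x)^2\le-\varepsilon\varsigma^2+4\kappa,\qquad\tr(A(p)\Pi(x))\ge1 .
\end{align*}
With $C_2=nC_1+5$ we obtain
\begin{align*}
\tr(A(p)M)\le-\varepsilon\varsigma^2-\min\{\kappa/\varsigma,1\}+(C_2-1)\kappa .
\end{align*}
Now fix $\kappa=\varepsilon C_2^{-3}$. If $\varsigma\le1/C_2$, the minimum is at least $C_2\kappa$. Otherwise $\varepsilon\varsigma^2\ge C_2\kappa$. In both cases $\tr(A(p)M)\le-\kappa$. Since $\|M\|\le C(n)$ and $|p|\ge1/2$, (R2) holds for $\delta\le\kappa/C(n)$. This proves the claim.

\textit{Step 3: the cap.} Let
\begin{align*}
q_a(x)=q(a)+\Psi(3s)-\frac{(x_n-a_n)^2}{2s}.
\end{align*}
Recall that $g\ge13$ on $(0,4s]$ and $|Dq|\le1$. On $\{G(\cdot-a)=4s\}$,
\begin{align*}
q+\psi(\cdot-a)\le q(a)+\Psi(3s)-9s<q_a .
\end{align*}
On $\{G(\cdot-a)=2s\}$,
\begin{align*}
q+\psi(\cdot-a)\ge q(a)+\Psi(3s)+11s>q_a .
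\end{align*}
So we can paste the concave function $x_n+\vartheta q_a$ inside with $u$ outside. The result is at least $\phi_0$, because $q_a\ge q(a)+5s\ge q$ where $G(\cdot-a)\le4s$. It equals $\phi_0$ outside $B_b(a)$. It has the form (ii) in $B_s(a)$, since $G<2s$ in $B_s$.

\textit{Step 4: counting.} For $b<1/8$, choose $N\ge c(n)b^{-n}$ points $a_i\in B_{1/8}(e_2/2)$ at mutual distances at least $3b$. Make the above modification of $\phi_0$ around each of them. By \eqref{s}, $Ns^{n-1}\ge c'b^{-\kappa/m}$ with $c'>0$ independent of $b$. Fixing $b$ small gives \eqref{gain}, and also fixes $\eta$.
\end{proof}

\begin{lemma}[A pole]\label{pole}
There are $c_1,\rho_0>0$ and a robust supersolution $W_*\ge\phi_0$ in $B_1$, continuous away from $0$, such that $W_*=\phi_0$ outside $B_{1/5}$ and $W_*\ge c_1|x|^{-\alpha_-}$ in $B_{\rho_0}$.
\end{lemma}

\begin{proof}
Let $\zeta(x)=c\int_{|x|}^\infty t^{-3/2}\chi_0(t)\,\mathrm dt$, where $\chi_0$ is smooth and nonincreasing, equals $1$ on $[0,1/10]$ and vanishes on $[1/5,\infty)$. Then $\phi_0+\zeta$ satisfies (R1) if $c$ is small. In $B_{1/10}$ this follows from Lemma \ref{elem}(i), and elsewhere from $D^2\phi_0=-\vartheta e_n\otimes e_n$. For small $\rho_0$ there is $c'>0$ with
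\begin{align*}
\max_{\partial B_{2\rho_0}}(\phi_0+\zeta)<c'<\min_{\partial B_{\rho_0}}(\phi_0+\zeta).
\end{align*}
For small $c_1$, paste $c'+c_1|x|^{-\alpha_-}$ inside with $\phi_0+\zeta$ outside across $B_{2\rho_0}\setminus B_{\rho_0}$. The result is at least $\phi_0$, because $c'>\max_{\overline{B_{2\rho_0}}}\phi_0$.
\end{proof}

\subsection{A set with two opposite properties}

\begin{proposition}\label{particle}
Let $K=16n+9$, and let $\delta$ be small. There are constants $c_*,C_*>0$ such that for every $H>0$ there is a compact set $\Sigma\subset B^*$ with the following properties.
\begin{enumerate}[(i)]
\item There is a robust supersolution $W_H\ge\phi_0$ in $B_1$ which equals $\phi_0$ outside a compact subset of $B^*$ and satisfies $W_H\ge H$ on $\Sigma$.
\item For every unit vector $e$ there is $\Phi_e\in C(\R^n\setminus\Sigma)$ such that $e\cdot x+\Phi_e$ is a robust subsolution in $\R^n\setminus\Sigma$, and
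\begin{align*}
\Phi_e\le C_*,\qquad\Phi_e\ge c_*\ \text{ in }\overline{B_{2n}}\setminus\Sigma,\qquad\Phi_e\le-c_*\ \text{ on }\partial B_K .
\end{align*}
\end{enumerate}
\end{proposition}

It is essential that $c_*$ and $C_*$ do not depend on $H$.

\begin{proof}
The images of $B_1$ under $j$-fold compositions of the maps $x\mapsto a_i+sx$ are $N^j$ disjoint balls of radius $s^j$. We call them the balls of generation $j$. Let $\Xi$ be the set of centers of generation $k$, where $k$ is large. By \eqref{gain} we can fix $\alpha\in(n-2,n-1)$ with $Ns^{1+\alpha}>1$. Put
\begin{align*}
r=N^{-k/(1+\alpha)},\qquad t=r^{1+1/\alpha_+},\qquad\Sigma=\bigcup_{\xi\in\Xi}\overline{B_t(\xi)} .
\end{align*}
Then $t<r$, and $r/s^k\to0$ as $k\to\infty$.

(i) Start with $W$. In each ball of generation one, replace the rescaled copy of $\phi_0$ by the corresponding copy of $W$, and continue in this way. In the balls of generation $k$, use $W_*$ instead of $W$. We obtain a robust supersolution $W_H\ge\phi_0$ which equals $\phi_0$ outside a compact subset of $B^*$. In $B_{s^k}(\xi)$ it has the form $c_\xi+s^kW_*((x-\xi)/s^k)$, with $c_\xi\ge\phi_0(\xi)\ge-2$. For large $k$ we have $t<\rho_0s^k$, and so on $\Sigma$
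\begin{align*}
W_H\ge-2+c_1s^{k(1+\alpha_-)}t^{-\alpha_-}=-2+c_1\Theta^k,\qquad\Theta:=s^{1+\alpha_-}N^{\frac{\alpha_-(1+\alpha_+)}{\alpha_+(1+\alpha)}} .
\end{align*}
At $\delta=0$ we have $\Theta=(Ns^{1+\alpha})^{(n-1)/(1+\alpha)}>1$. We require $\delta$ to be so small that $\Theta>1$. Then $W_H\ge H$ on $\Sigma$ for large $k$.

(ii) Let $|x|_e=|A(e)^{-1/2}x|$, so that $|x|/2\le|x|_e\le2|x|$. Define
\begin{align*}
U(x)=N^{-k}\sum_{\xi\in\Xi}|x-\xi|_e^{-\alpha}.
\end{align*}
We have $\tr(A(e)D^2|x|_e^{-\alpha})=\alpha(\alpha+2-n)|x|_e^{-\alpha-2}$. Summing gives
\begin{align*}
\tr(A(e)D^2U)\ge2\kappa_1\|D^2U\|\quad\text{off }\Xi,\qquad\kappa_1=\kappa_1(n,\alpha)>0 .
\end{align*}
Require $\delta\le\kappa_1$. By uniform continuity of $A$ there is $\vartheta_1\in(0,1/2]$, independent of $e$ and $k$, such that
\begin{align}\label{lin}
\tr(A(p)D^2U)\ge\delta\|D^2U\|\quad\text{whenever }|p-e|\le\vartheta_1 .
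\end{align}

Any ball of radius $s^j$ meets at most $C(n)$ balls of generation $j$. For $j\le k$ it therefore contains at most $C(n)N^{k-j}$ points of $\Xi$. Thus, if $\operatorname{dist}(x,\Xi)\ge r$,
\begin{align*}
U(x)+|DU(x)|\le C\Big(1+\sum_{j=0}^{k-1}N^{-j}s^{-(j+1)(1+\alpha)}+N^{-k}r^{-1-\alpha}\Big)\le C_3,
\end{align*}
where $C_3$ is independent of $k$ and $e$. Let $c_0=\vartheta_1/C_3$. By \eqref{lin}, $u=e\cdot x+c_0U$ is a robust subsolution in $\{\operatorname{dist}(\cdot,\Xi)>r\}$, where $1/2\le|Du|\le3/2$.

Take $k$ so large that $3r<s^k$. Let $u_\xi$ be the minimum of $u$ on the shell $r\le|x-\xi|\le3r$. Any two points of this shell are joined in it by a path of length at most $(3\pi+2)r$, so $u\le u_\xi+18r$ there. The function
\begin{align*}
u_\xi+20r\Big[\Big(\frac{2r}{|x-\xi|}\Big)^{\alpha_+}-1\Big]
\end{align*}
is a robust subsolution in $B_{3r}(\xi)\setminus\{\xi\}$ by Lemma \ref{elem}(i). It exceeds $u$ on the inner sphere and is less than $u$ on the outer one. Pasting it with $u$ for each $\xi$ gives a continuous robust subsolution $\tilde u$ in $\R^n\setminus\Xi$. Set
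\begin{align*}
\Phi_e=\tilde u-e\cdot x-c_0\big(3(2n+1)\big)^{-\alpha}.
\end{align*}
Since $r(r/t)^{\alpha_+}=1$, the function $\Phi_e$ is bounded above off $\Sigma$, uniformly in $k$ and $e$. Moreover,
\begin{align*}
U\ge\big(2(2n+1)\big)^{-\alpha}\ \text{ in }\overline{B_{2n}},\qquad U\le\big(4(2n+1)\big)^{-\alpha}\ \text{ on }\partial B_K .
\end{align*}
Outside the balls $B_r(\xi)$ we have $\tilde u\ge u$, with equality on $\partial B_K$. In $B_r(\xi)$ we have $\tilde u\ge u_\xi$, so that $\tilde u-e\cdot x\ge c_0(2(2n+1))^{-\alpha}-4r$. The other two bounds on $\Phi_e$ follow for large $k$.
\end{proof}

The number $\delta$ is now fixed.

\section{Capacitary estimates for a cloud}

We place copies of $\Sigma$ on a fine lattice in a thin tube, and add one small ball $P$ far from the origin. The subsolution $Z$ below shows that the cloud and the ball together are felt at the origin. The supersolutions show that this effect disappears if we remove the ball or the inner part of the cloud, and that the whole set is negligible at large scales.

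\begin{proposition}\label{cloud}
Let $0<\sigma\le1/4$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing. There exist radii $0<r'<r''<\sigma/2$ and compact sets
\begin{align*}
\mathcal C\subset B_5\setminus\overline{B_{r''}},\qquad P\subset B_2\setminus B_{1/2}
\end{align*}
with the following properties.
\begin{enumerate}[(i)]
\item There is a continuous robust subsolution $Z$ in $\R^n\setminus(\mathcal C\cup P)$ with $0\le Z\le1$, $Z=0$ outside $B_4$, and $Z\ge1/8$ in $B_{r''}$.
\item There are robust supersolutions $v_1,v_2,v_3\ge0$ in $\R^n$, all at least $1$ on $\overline{B_{r'}}$, such that
\begin{align*}
&v_1\ge1\text{ on }\mathcal C,&&v_1\le\omega(r'')\text{ on }\partial B_{r''}\cup\{te_1:t\ge r''\};\\
&v_2\ge1\text{ on }(\mathcal C\cup P)\setminus B_\sigma,&&v_2\le\omega(1/2)\text{ on }\partial B_{\sigma/2};\\
&v_3\ge1\text{ on }\mathcal C\cup P,&&v_3(te_1)\le\omega(1/2)(2t)^{-1/2}\text{ for }t\ge1/2 .
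\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the width $\rho$ of the tube, the spacing $\ell$ and the height $H$, in this order.

\textit{Step 1: the tube.} Let $J_2=\{0\}\cup\{t:\sigma\le|t|\le4\}$ and $J_3=[-4,4]$. Apply Lemma \ref{elem}(iii) to small positive multiples of $V_{J_2}$ and $V_{J_3}$. This gives $v_2$ and $v_3$ with the required upper bounds, and $v_i=\infty$ on $J_ie_n$. Let
\begin{align*}
T_\rho=\{|x'|\le3\rho,\ |x_n|\le4\}.
\end{align*}
By lower semi-continuity we can fix $\rho<\sigma/2$ so that $v_3\ge1$ on $T_\rho$ and $v_2\ge1$ on $(T_\rho\setminus B_\sigma)\cup\overline{B_\rho}$.

\textit{Step 2: the subsolution.} Let
\begin{align*}
\chi(x)=1-\frac{|x'|^2}{\rho^2}-\frac{(x_n-1)^2}2,\qquad P=\overline{B_\rho(e_n)} .
\end{align*}
The only critical point of $\chi$ is $e_n$, and $\chi(0)=1/2$. For $0<\ell\le\rho$ and $\Sigma$ as in Proposition \ref{particle}, define
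\begin{align*}
Y=\{a\in2\ell\mathbb Z^n\setminus\{0\}:\chi(a)>-1,\ |a-e_n|>\rho/2\},\qquad\mathcal C=\bigcup_{a\in Y}(a+\ell\Sigma).
\end{align*}
Then $\mathcal C\cup P\subset T_\rho$ and $\mathcal C\cap B_\ell=\varnothing$. Put $r''=\ell/4$. For $a\in Y$ let $e=D\chi(a)/|D\chi(a)|$ and
\begin{align*}
Z_a(x)=\chi(a)+D\chi(a)\cdot(x-a)+\ell\,|D\chi(a)|\,\Phi_e\Big(\frac{x-a}\ell\Big).
\end{align*}
This is a robust subsolution off $\mathcal C$. On $\overline{B_{K\ell}(a)}\setminus\mathcal C$ we have
\begin{align*}
Z_a-\chi=\ell\,|D\chi(a)|\,\Phi_e\Big(\frac{x-a}\ell\Big)+O(\ell^2).
\end{align*}
The constant in $O(\ell^2)$, and positive upper and lower bounds for $|D\chi(a)|$, are independent of $a$, $\ell$ and $H$. So we can fix $\ell$, \textit{independently of $H$}, such that off $\mathcal C$
\begin{align}\label{Za}
Z_a>\chi\ \text{ in }B_{2n\ell}(a),\qquad Z_a<\chi\ \text{ on }\partial B_{K\ell}(a),\qquad Z_a\le\chi+\tfrac14\ \text{ in }B_{K\ell}(a).
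\end{align}
Every point lies within distance $(\sqrt n+2)\ell<2n\ell$ of a nonzero lattice point. We may therefore also require that the balls $B_{2n\ell}(a)$, $a\in Y$, cover $\{\chi\ge0\}\setminus P$, and that $\chi\ge1/4$ in $B_\ell$. For $x\notin\mathcal C\cup P$, set
\begin{align*}
2Z(x)=\max\big(\{0\}\cup\{Z_a(x):a\in Y,\ |x-a|<K\ell\}\big).
\end{align*}
By \eqref{Za} and the covering property, $2Z>\chi$. By the second inequality in \eqref{Za}, $Z_a$ does not contribute to the maximum near $\partial B_{K\ell}(a)$. Thus $2Z$ is locally the maximum of a fixed finite family of continuous robust subsolutions. Finally, $\chi<2Z\le\max\{0,\chi+1/4\}$ gives the bounds in (i).

\textit{Step 3: a small supersolution.} Regard $\phi_0$ as a function of one variable. Let $j_0$ be an integer with $2j_0\ell\ge7$, and let $\tau_j=3^{-j-j_0}\tau$ for $|j|\le j_0$, where $\tau>0$. Define a continuous function $\phi$ by $\phi(-7)=0$ and
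\begin{align*}
\phi(t)=\phi(2j\ell)+\tau_j\ell\,\phi_0\Big(\frac{t-2j\ell}\ell\Big)\quad\text{for }|t-2j\ell|\le\ell,\ |j|\le j_0 .
\end{align*}
Since $1/2\le\phi_0'\le3/2$ on $[-1,1]$, the function $\phi$ is concave and increasing, and $0\le\phi\le28\tau$ on $[-7,7]$. In each of the disjoint balls $B_\ell(a)$, $a\in Y\cup\{0\}$,
\begin{align*}
\phi(x_n)=\phi(a_n)+\tau_j\ell\,\phi_0\big((x-a)/\ell\big),\qquad a_n=2j\ell .
\end{align*}
Replace $\phi_0$ here by $W_H$ if $a\in Y$, and by $W_*$ if $a=0$. We get a robust supersolution $v\ge0$ in $B_7$ with $v(0)=\infty$ and
\begin{align*}
v\ge3^{-2j_0}\tau\ell H\quad\text{on }\mathcal C .
\end{align*}
It equals $\phi(x_n)$ outside $B_{\ell/5}$ and the sets $a+\ell B^*$. These latter sets miss the plane $\{x_2=0\}$. Hence $v\le28\tau$ on $\partial B_{r''}$, on $\{te_1:r''\le t<7\}$, and outside $B_{9/2}$.

Let $v_1=\bar v$ be given by Lemma \ref{elem}(iii) with $\epsilon=28\tau$. Choose $\tau$ so small that $45\epsilon\le\omega(r'')$. Then choose $H=3^{2j_0}/(\tau\ell)$, which determines $\Sigma$. Finally choose $r'<r''$ so that $v_1\ge1$ on $\overline{B_{r'}}$.
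\end{proof}

\section{The failure of the necessary condition}

\subsection{The domains}

Fix $\mu\ge0$. Given $S$, choose $\sigma\in(0,1/4]$ with $\min_S|x|\ge4\sigma\max_S|x|$. For Theorem \ref{main1} any $\sigma\in(0,1/4]$ will do. For $k\ge1$, apply Proposition \ref{cloud} with
\begin{align*}
\omega_k(t)=2^{-k-1}\min\{t,1\}.
\end{align*}
We obtain $\mathcal C_k,P_k,r_k',r_k'',Z_k$ and $v_{1,k},v_{2,k},v_{3,k}$. Let $\mu_k>0$ be such that these four functions are sub- or supersolutions for all operators in $\mathcal F_{\mu_k}$. Put $L_0=r_0'=r_0''=1$, and choose scales $L_k>0$ with
\begin{align}\label{L}
2L_k/\sigma<r'_{k-1}L_{k-1},\qquad\mu L_k\le\mu_k/k .
\end{align}
If $\mu=0$, the second condition is empty. In that case we choose $L_k$ before the $k$th cloud, and replace $\omega_k(t)$ by $\min\{\omega_k(t),\omega(L_kt)\}$.

By \eqref{scale} and \eqref{L}, for every $F\in\mathcal F_\mu$ the functions $v_{i,k}(\cdot/L_k)$ are supersolutions, and $tZ_k(\cdot/L_k)$ is a subsolution off $L_k(\mathcal C_k\cup P_k)$ when $t\ge1/k$. Define the compact sets
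\begin{align*}
E_1=\{0\}\cup\bigcup_kL_k\mathcal C_k,\qquad E_2=\{0\}\cup\bigcup_kL_k\big((\mathcal C_k\cup P_k)\setminus B_\sigma\big),
\end{align*}
and let
\begin{align*}
\Omega_1=B_1\setminus E_1,\qquad\Omega_2=B_1\setminus E_2,\qquad\Omega=\Omega_1\cap\Omega_2=B_1\setminus\Big(\{0\}\cup\bigcup_kL_k(\mathcal C_k\cup P_k)\Big).
\end{align*}
The $k$th piece $L_k(\mathcal C_k\cup P_k)$ lies in $B_{5L_k}\setminus\overline{B_{r_k''L_k}}$, and all later pieces lie in $B_{r_k'L_k}$. In particular the spheres $\partial B_{r_k''L_k}$ lie in $\Omega$, so the origin is a boundary point of all three sets.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $F\in\mathcal F_\mu$. Apply Lemma \ref{reg} with $z_k=Z_k(\cdot/L_k)$, $R_k=5L_k$ and $c_k=1/8$. It gives \eqref{half} for $F$, and also for $\widetilde F\in\mathcal F_\mu$. So the origin is regular.

Let $0<r<1$. Choose $k$ with $r_k''L_k\le r<r''_{k-1}L_{k-1}$, and write $r=tL_k$. The ball $\overline{B_r}$ misses the first $k-1$ pieces. If $t<1/2$, it also misses $L_kP_k$. Then $v_{1,k}(\cdot/L_k)$ is admissible for the capacity, and
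\begin{align*}
\varphi_F(r)\le\omega_k(r_k'')\le\omega_k(t).
\end{align*}
If $t\ge1/2$, then $v_{3,k}(\cdot/L_k)$ is admissible, and
\begin{align*}
\varphi_F(r)\le\omega_k(1/2)\,(2t)^{-1/2}.
\end{align*}
In both cases $\varphi_F(r)\le2^{-k}\min\{t,t^{-1/2}\}$. Hence $\varphi_F^\gamma$ is bounded by a function whose integral against $\mathrm dr/r$ is at most $(3/\gamma)\sum_k2^{-k\gamma}<\infty$. If $\mu=0$, both bounds are at most $\omega(r)$. The same estimates hold for $\widetilde F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (ii) was just proved. For (i), let $f=0$ on $\partial B_1$ and $f=1$ on the rest of $\partial\Omega_i$. Every $u\in\mathcal L_f$ satisfies $u\le1$. We apply Lemma \ref{irr} with $D_1=B_1$ and
\begin{align*}
D_{k+1}=B_{r_k''L_k},\quad v_k=v_{1,k}(\cdot/L_k)\quad\text{for }\Omega_1;\qquad D_{k+1}=B_{\sigma L_k/2},\quad v_k=v_{2,k}(\cdot/L_k)\quad\text{for }\Omega_2 .
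\end{align*}
In both cases $D_k$ misses the parts of $E_i$ with index less than $k$. So $v_k\ge1$ on $D_k\setminus\Omega_i$, and we can take $\epsilon_k=2^{-k-1}$. It follows that $\underline H_f\le1/2$ on spheres shrinking to the origin, while $f(0)=1$. This proves (i).

For (iii), suppose first that $rS$ meets none of the sets $L_kP_k$. Then $rS\setminus\Omega=rS\setminus\Omega_1$. Suppose next that $rS$ meets $L_kP_k\subset B_{2L_k}\setminus B_{L_k/2}$. By the choice of $\sigma$,
\begin{align*}
rS\subset B_{2L_k/\sigma}\setminus B_{\sigma L_k}.
\end{align*}
By \eqref{L}, $rS$ meets no piece other than the $k$th, and so $rS\setminus\Omega=rS\setminus\Omega_2$.

Finally, if \eqref{test} held, then (i) and (iii) would give
\begin{align*}
\sum_jc_j(2^{-j}S\setminus\Omega)\le\sum_jc_j(2^{-j}S\setminus\Omega_1)+\sum_jc_j(2^{-j}S\setminus\Omega_2)<\infty,
\end{align*}
contradicting (ii).
\end{proof}

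\section{The sufficient condition and the planar case}

Now $F$ is homogeneous and satisfies (F1) and (F2). By scaling,
\begin{align*}
\varphi_F(r)=\capa_F(\overline{B_1}\setminus r^{-1}\Omega,B_2).
\end{align*}
If $v$ is admissible for a compact set, then $(1+\epsilon)v$ is admissible for a neighborhood of it. Hence $\varphi_F$ is upper semi-continuous.

The construction above used that line segments can be negligible. In the plane they never are. The barrier argument below goes back to Serrin \cite{Ser56}.

\begin{lemma}[Crossing lemma]\label{cross}
Let $n=2$, and let $v\ge0$ be a supersolution in $B_{2r}$. If $v>\gamma>0$ on a path in $\overline{B_{r/2}}$ joining $\partial B_{r/3}$ to $\partial B_{r/2}$, then $\gamma\le C_0v(\frac32re_1)$, where $C_0=C_0(\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
We may take $r=1$. We use only $\mathcal P^-_{\lambda,\Lambda}(D^2v)\le0$, and show that $v\ge c\gamma$ in $\overline{B_{3/2}}$. After a rotation, a subpath $\Gamma$ crosses a rectangle $\mathcal R=(a,a+\frac16)\times(-1,1)\subset B_2$ from left to right, with $|a|,|a+\frac16|\le\frac12$. Let $O$ be the component of $\mathcal R\setminus\Gamma$ containing $\mathcal R\cap\{x_2>1/2\}$. Its boundary lies in the union of $\Gamma$, the top side and the vertical sides.

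The function $h=\sin(6\pi(x_1-a))\,e^{-6\pi(x_2+1)}$ satisfies $0<h\le1$ and $h\|D^2h\|\le|Dh|^2$ in $\mathcal R$. Therefore
\begin{align*}
\mathcal P^-_{\lambda,\Lambda}(D^2h^k)\ge kh^{k-2}|Dh|^2\big(\lambda(k-1)-2\Lambda\big)\ge0
\end{align*}
for a large $k=k(\lambda,\Lambda)$. By comparison, $v\ge\gamma(h^k-e^{-12\pi k})$ in $O$. So $v\ge c\gamma$ on a disc of fixed radius centered at $(a+\frac1{12},\frac34)$. The usual radial barrier, applied along a chain of discs, spreads this bound to $\overline{B_{3/2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
\textit{Sufficiency.} Fix $r$. Let $K_i\subset B_{7r/5}$ be finite unions of closed balls decreasing to $\overline{B_r}\setminus\Omega$. The open set $B_{2r}\setminus K_i$ satisfies the exterior ball condition. By Lemma \ref{cp} and Ishii's form of Perron's method \cite[Section 4]{CIL92}, there is a continuous solution $u_i$ in this set with values $1$ on $\partial K_i$ and $0$ on $\partial B_{2r}$. Extended by $1$, it is a supersolution in $B_{2r}$. The Harnack inequality on $\partial B_{3r/2}$ and the minimum principle give
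\begin{align*}
u_i\ge c\,u_i(\tfrac32re_1)\ge c\,\varphi_F(r)\quad\text{in }B_{3r/2}.
\end{align*}
The $u_i$ decrease, and by the H\"older estimate they converge locally uniformly in $\Omega\cap B_{2r}$ to a solution $z^r$. We have $0\le z^r\le u_1$. Extended by zero, $z^r$ is a continuous subsolution in $\Omega$, and $z^r\ge c\,\varphi_F(r)$ in $\Omega\cap B_r$.

Suppose that \eqref{wiener} holds. In each dyadic interval pick a radius where $\varphi_F$ is at least half its supremum, and keep a suitable residue class modulo $3$. This gives radii with $r_{k+1}\le r_k/4$ and $\sum\varphi_F(r_k)=\infty$. Lemma \ref{reg}, with $z_k=z^{r_k}$ and $R_k=3r_k$, yields \eqref{half}. The same applies to $\widetilde F$.

\textit{Necessity for $n=2$.} Regularity is the same for $F$ and $\widetilde F$, so we may suppose that the first integral in \eqref{wiener} converges. By Fubini's theorem, $\sum\varphi_F(r_j)<\infty$ for $r_j=\theta2^{-j}$ and some $\theta\in[1/2,1]$. Choose $v_j$ admissible for $\varphi_F(r_j)$ with
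\begin{align*}
C_0v_j(\tfrac32r_je_1)<\gamma_j:=C_0\big(\varphi_F(r_j)+2^{-j}\big),
\end{align*}
and choose $j_0$ with $\sum_{j\ge j_0}\gamma_j<1$. Let $D_j$ be the component containing $0$ of the open set $B_{r_j/3}\cup\{v_j>\gamma_j\}$. By Lemma \ref{cross},
\begin{align*}
B_{r_j/3}\subset D_j\subset B_{r_j/2}.
\end{align*}
Moreover, $v_j\le\gamma_j$ on $\partial D_j$. Thus $\overline{D_{j+1}}\subset D_j$, and $v_{j+1}$ is a supersolution in $D_j$ which is at least $1$ on $D_j\setminus\Omega$.

Let $f=-|x|^2$. It is a supersolution, so every $u\in\mathcal L_f$ satisfies $u\le-|x|^2$. With $c=r_{j_0}^2/9$, Lemma \ref{irr} applies to $1+u/c$, the sets $D_j$ and the functions $v_{j+1}$, for $j\ge j_0$. It gives
\begin{align*}
\underline H_f\le-c\Big(1-\sum_{j\ge j_0}\gamma_j\Big)<0=f(0)\quad\text{on }\partial D_i\subset\Omega,\quad i>j_0 .
\end{align*}
These sets shrink to the origin, which is therefore irregular.
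\end{proof}

\end{document}
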